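\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bh}{\mathcal B(\mathcal H)}
\DeclareMathOperator{\re}{Re}
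\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$C^*$-extreme POVMs and subdiagonal algebras]{$C^*$-extreme positive operator valued measures and subdiagonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee, Bhat and Kumar showed that atomic $C^*$-extreme positive operator valued measures (POVMs) on a separable Hilbert space are spectral. We go beyond the atomic case. We prove that every $C^*$-extreme POVM is an extreme point in the classical sense. We also determine all $C^*$-extreme POVMs of finite multiplicity: they are the compressions of multiplication operators to invariant subspaces of subdiagonal (conditional weak$^*$ Dirichlet) algebras. This rests on a converse to Arveson's factorization theorem in $L^\infty$. As an application, all $C^*$-extreme unital completely positive maps on $C(X)$ are $*$-homomorphisms if and only if $X$ is scattered. In particular the question of Banerjee, Bhat and Kumar about $\ell^\infty$ has a negative answer.
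\end{abstract}

\maketitle

\section{Introduction}

In $C^*$-convexity, introduced by Loebl and Paulsen \cite{LP}, the coefficients of a convex combination are operators. Farenick and Morenz \cite{FM} studied this notion for unital completely positive (UCP) maps into $\bh$. For finite dimensional $\h$ they proved that $C^*$-extreme maps are extreme, and that those defined on $C(X)$ are $*$-homomorphisms. They also showed that the second statement fails in infinite dimensions, because the Toeplitz map on the Hardy space is $C^*$-extreme.

UCP maps on $C(X)$ correspond to positive operator valued measures (POVMs). Following work of Gregg \cite{Gr}, Banerjee, Bhat and Kumar \cite{BBK} proved that atomic $C^*$-extreme POVMs on any separable Hilbert space are spectral. They reduced the general problem to the non-atomic case, and asked whether all $C^*$-extreme UCP maps on $\ell^\infty$ are $*$-homomorphisms. Bhat and Kumar \cite{BK1} then connected $C^*$-extremity with factorization in non-self-adjoint algebras. They recorded as open whether $C^*$-extreme maps are extreme in infinite dimensions, and proved this for multiplicity-free dilations and for direct sums of pure maps. More recently, Giannakis, Montgomery and Russell \cite{GMR} showed that $C^*$-extreme maps on $C(X)$ are multiplicative when $\bh$ is replaced by a finite von Neumann algebra.

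We prove three results about POVMs with values in $\bh$. First, \emph{every $C^*$-extreme POVM is extreme} (Theorem \ref{extreme}). No assumption is made on the measurable space or on the multiplicity, so this settles the problem just mentioned for all commutative $C^*$-algebras and separable $\h$.

Second, we \emph{classify the $C^*$-extreme POVMs of finite multiplicity} (Theorem \ref{classification}). To a POVM $\mu$ we attach the algebra $A(\mu)$ of bounded functions $f$ satisfying
\[
\int|f|^2d\mu=\Big(\int f\,d\mu\Big)^*\Big(\int f\,d\mu\Big).
\]
It contains all bounded measurable functions exactly when $\mu$ is spectral, and it is $H^\infty$ for the Toeplitz POVM. We show that a POVM of finite multiplicity is $C^*$-extreme if and only if $A(\mu)$ is subdiagonal in the sense of Arveson \cite{Ar}. Thus the example of Farenick and Morenz is the model for all of them.

Third, we find \emph{exactly which compact spaces $X$ satisfy the conclusion of \cite{BBK}}. For infinite dimensional $\h$, all $C^*$-extreme UCP maps $C(X)\to\bh$ are $*$-homomorphisms if and only if $X$ is scattered (Theorem \ref{scattered}). Hence the question about $\ell^\infty$ has a negative answer.

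The classification needs a converse to Arveson's factorization theorem. Such converses are known when a multiplicative measure or expectation is given in advance (\cite{HR}, \cite{SW}, \cite{BL}). In Theorem \ref{converse} we construct the expectation from factorization alone. For algebras with factorization in $\bh$, related structure theorems are due to Bhat and Kumar \cite{BK2} and to Jia and Ji \cite{JJ}. Two problems remain unsolved here: the classification in infinite multiplicity, and the extremity of $C^*$-extreme maps on noncommutative algebras.

The sections are arranged as follows. Section \ref{basic} fixes the notation and shows that factorization is automatically continuous. Section \ref{main} proves that $C^*$-extreme POVMs are extreme. Section \ref{commutative} treats subalgebras of $L^\infty$, and Section \ref{finite} contains the classification. Section \ref{cp} gives the applications to UCP maps.

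\begin{convention*}
POVMs are normalized and act on complex separable Hilbert spaces. Their dilation spaces need not be separable. Inner products are linear in the second variable, and $[S]$ is the closed span of $S$. Algebras are unital, and $\fA^{-1}$ is the group of invertible elements of $\fA$. Integrals of functions are taken with respect to $m$ unless stated otherwise, and $L^2(w)$ means $L^2(w\,dm)$. For a tracial state $\tau$ we write $\|a\|_2=\tau(a^*a)^{1/2}$.
\end{convention*}

\section{Basic Properties of Algebras with Factorization}\label{basic}

\subsection{POVMs and their dilations}
A POVM $\mu$ on a measurable space $X$ is \emph{$C^*$-extreme} if, whenever $\mu=\sum_{i=1}^nT_i^*\mu_i(\cdot)T_i$ with POVMs $\mu_i$ and invertible $T_i\in\bh$ satisfying $\sum T_i^*T_i=1$, each $\mu_i$ is unitarily equivalent to $\mu$.

Choose a probability measure $m$ with the same null sets as $\mu$, and put $L^\infty=L^\infty(m)$. By multiplicity theory, the minimal Naimark dilation of $\mu$ acts by multiplication on a space
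\begin{equation}\label{K}
\K=\bigoplus_nL^2(X_n,m)\subseteq L^2(m;\ell^2),\qquad X=X_1\supseteq X_2\supseteq\cdots.
\end{equation}
We regard $\h$ as a subspace of $\K$, with projection $P$. Then $\mu(B)=P\chi_B|_\h$ and $[L^\infty\h]=\K$. The commutant $\M$ of $L^\infty$ consists of the bounded measurable operator fields. We say that $\mu$ (or $\K$) has \emph{finite multiplicity} if some $X_n$ is null. In that case $\M$ has a faithful normal tracial state.

For $\xi,\eta\in\K$ let $(\eta|\xi)\in L^1(m)$ be the pointwise inner product. Put $|\xi|^2=(\xi|\xi)$, and write $\xi\eta^*$ for the field $\zeta\mapsto(\eta|\zeta)\xi$. Define
\[
\fA(\mu)=\{a\in\M: a\h\subseteq\h\},\qquad A(\mu)=\fA(\mu)\cap L^\infty .
\]
The second algebra is the one described in the introduction.

\begin{definition}
Let $\fA$ be a weak$^*$ closed subalgebra of a von Neumann algebra $\N$, and let $\D=\fA\cap\fA^*$.
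\begin{enumerate}
\item $\fA$ has \emph{factorization} if every positive invertible element of $\N$ is $S^*S$ for some $S\in\fA^{-1}$. Equivalently, every invertible element is $US$ with $U$ unitary and $S\in\fA^{-1}$.
\item $\fA$ is \emph{subdiagonal} with respect to a faithful normal tracial state $\tau$ if $\fA+\fA^*$ is weak$^*$ dense and the $\tau$-preserving conditional expectation onto $\D$ is multiplicative on $\fA$. We call $\fA$ subdiagonal if this holds for some $\tau$.
\end{enumerate}
\end{definition}

For $\N=L^\infty$ and $\D=\C$, the subdiagonal algebras are the weak$^*$ Dirichlet algebras of \cite{SW}. We use the following known results.

\begin{theorem}[\cite{Ar}, \cite{Ex}]\label{arveson}
A subdiagonal algebra $\fA$ has factorization, and it contains every $x\in\N$ with $\tau(x\fA)=0$.
\end{theorem}

\begin{theorem}[\cite{FZ}; Theorems 2.9 and 3.3, \cite{BBK}; Section 2, \cite{BK1}]\label{criteria}
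Let $\mu$ be a POVM.
\begin{enumerate}
\item $\mu$ is extreme if and only if $Y=0$ is the only self-adjoint $Y\in\M$ with $PYP=0$.
\item $\mu$ is $C^*$-extreme if and only if every positive $D\in\M$ with $PD|_\h$ invertible is $S^*S$ for some $S\in\M$ with $S\h=\h$. In that case $\fA(\mu)$ has factorization in $\M$.
\end{enumerate}
\end{theorem}

\subsection{Continuity of factorization}
The next lemma is where the separability of $\h$ is decisive. Its proof is a Baire category argument of the kind used by Fort \cite{Fo}.

\begin{lemma}\label{continuity}
Let $\fA$ be a weak$^*$ closed algebra with factorization in a von Neumann algebra $\N$ on $\K$. Suppose that $\fA$ has a separable invariant subspace $\h$ with $[\N'\h]=\K$. If invertible elements $x_j\in\N$ converge to $1$ in norm, then there are unitaries $U_j\in\N$ with $U_jx_j\in\fA^{-1}$ and $U_j\to1$ strongly.
\end{lemma}

\begin{proof}
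For $x\in\N^{-1}$ put
\[
\mathcal C(x)=\{a\in\fA:\|xa\|\le1,\ a^*x^*x\in\fA\}.
\]
If $x=ub$ with $u$ unitary and $b\in\fA^{-1}$, then $\mathcal C(x)$ is $b^{-1}$ times the unit ball of $\D$. For a trace class operator $t$ on $\h$, let
\[
g_t(x)=\max\{\re\tr(t\,a|_\h):a\in\mathcal C(x)\}.
\]
If $x_j\to x$ in norm and $a_j\in\mathcal C(x_j)$, then the $a_j$ are bounded and their weak$^*$ cluster points lie in $\mathcal C(x)$. So $g_t$ is upper semicontinuous on the Baire space $\N^{-1}$, and hence continuous at each point of a residual set. The trace class is separable and $|g_t(x)-g_{t'}(x)|\le\|t-t'\|_1\|x^{-1}\|$. Therefore all the $g_t$ have a common point of continuity, which we factor as $ub$. Since $\mathcal C(uxb)=b^{-1}\mathcal C(x)$, we have $g_t(x)=g_{tb|_\h}(uxb)$. Thus every $g_t$ is continuous at $1$.

Take an injective density operator $t$, so that $g_t(x_j)\to g_t(1)=1$. By the Russo--Dye theorem in $\D$, there are $a_j\in\fA^{-1}$ with $x_ja_j$ unitary and $\re\tr(t\,a_j|_\h)\to1$. As $\|a_j\|\to1$, we get $\tr\big(tP(a_j-1)^*(a_j-1)|_\h\big)\to0$, where $P$ is the projection onto $\h$. So $a_j\to1$ strongly on $\h$, and then on $[\N'\h]=\K$. Put $U_j=(x_ja_j)^*$.
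\end{proof}

The lemma applies to $\fA(\mu)\subseteq\M$ and to $A(\mu)\subseteq L^\infty$ whenever they have factorization. It also applies to every weak$^*$ closed algebra with factorization on a separable space.

\begin{corollary}\label{density}
Let $\fA$ be as in Lemma \ref{continuity}.
\begin{enumerate}
\item For self-adjoint $T\in\N$ there are unitaries $U_j\to1$ strongly with $U_jT\in\fA+\fA^*$. Hence $\fA+\fA^*$ is weak$^*$ dense, and a self-adjoint normal functional vanishing on $\fA$ is zero.
\item Suppose that $\N$ has a faithful normal tracial state. For each $\epsilon>0$ there is $C$ such that every self-adjoint contraction $T\in\N$ admits $a\in\fA$ with $\|a\|\le C$, $\|\re a\|\le1$ and $\|\re a-T\|_2\le\epsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $x=\exp(\operatorname{arsinh}(tT))$, so that $x-x^{-1}=2tT$. If $S=Ux\in\fA^{-1}$ with $U$ unitary, then $S-S^{*-1}=2tUT$. Letting $t\to0$ gives (1). For (2), Lemma \ref{continuity} gives $t>0$, independent of $T$, for which $U$ can be chosen with $\|U-1\|_2\le\epsilon$. Then $a=(S-S^{-1})/2t$ has $\re a=\re(UT)$.
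\end{proof}

\begin{lemma}\label{matrix}
In the situation of Corollary \ref{density}(2), let $T\in M_n(\N)$ be self-adjoint. Then $e^T$ is the $\|\cdot\|_2$-limit of a sequence $y_j$ such that $\sup_j\|y_j^{\pm1}\|<\infty$ and each $y_j$ is a unitary times an element of $M_n(\fA)^{-1}$.
\end{lemma}

\begin{proof}
Expand in a basis of Hermitian scalar matrices and apply Corollary \ref{density}(2) to the coefficients. This gives $c\ge\|T\|$ with the following property. For each $\epsilon>0$ there is $C$ such that every unitary $U\in M_n(\N)$ admits $a\in M_n(\fA)$ with
\[
\|a\|\le C,\qquad\|\re a\|\le c,\qquad\|\re a-UTU^*\|_2\le\epsilon.
\]
Fix a large integer $N$ and put $U_0=S_0=1$. Given $U_l$, choose such an $a_l$ for $U=U_l$, and set
\[
S_{l+1}=e^{a_l/N}S_l,\qquad U_{l+1}=e^{i\im a_l/N}U_l,\qquad T_l=U_l^*(\re a_l)U_l.
\]
The elements $z_l=U_l^*S_l$ satisfy $z_{l+1}=\big(1+T_l/N+O(C^2/N^2)\big)z_l$, where $\|T_l\|\le c$ and $\|T_l-T\|_2\le\epsilon$. For large $N$ it follows that $\|z_N^{\pm1}\|\le e^{c+1}$. Comparing with $(e^{T/N})^N$ factor by factor gives $\|z_N-e^T\|_2\le e^{c+1}(\epsilon+O(C^2/N))$. Now take $\epsilon$ small and then $N$ large.
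\end{proof}

\subsection{Balanced sequences}
Let $\K$ be any space of the form \eqref{K}, and let $k\in L^1(m)$. We call a sequence $(\xi_j,\eta_j)\in\K^n\times\K^n$ \emph{$k$-balanced} if
\[
(\eta_j|\xi_j)\to k\ \text{ in }L^1,\qquad \|\xi_j\|^2+\|\eta_j\|^2\to2\|k\|_1 .
\]
Write $k=\sigma|k|$ with $|\sigma|=1$. Expanding $\|\eta_j-\bar\sigma\xi_j\|^2$ shows that then
\begin{equation}\label{bal}
\|\eta_j-\bar\sigma\xi_j\|\to0,\qquad |\xi_j|^2\to|k|\ \text{ and }\ |\eta_j|^2\to|k|\ \text{ in }L^1.
\end{equation}
The following is an approximate form of the Riesz factorization used by Sarason \cite{Sa}.

\begin{lemma}\label{balancing}
Let $\fA\subseteq\N=\M$ be as in Lemma \ref{continuity}. Let $\xi,\eta\in\K^n$ and $k=(\eta|\xi)$. If $n=1$, or if $\K$ has finite multiplicity, there are $S_j\in M_n(\fA)^{-1}$ such that $(S_j\xi,S_j^{*-1}\eta)$ is $k$-balanced.
\end{lemma}

\begin{proof}
We always have $(S^{*-1}\eta|S\xi)=k$, so $\|S\xi\|^2+\|S^{*-1}\eta\|^2\ge2\|k\|_1$. By factorization when $n=1$, and by Lemma \ref{matrix} otherwise, it suffices to find positive invertible $D\in M_n(\M)$ for which $\langle\xi,D\xi\rangle+\langle\eta,D^{-1}\eta\rangle$ is close to $2\|k\|_1$. Put $R=|\xi|^2+|\eta|^2$ and, with $\delta>0$ and $0/0=0$,
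\[
F=\xi\xi^*/R+\delta,\qquad G=\eta\eta^*/R+\delta,\qquad D=F^{-1/2}(F^{1/2}GF^{1/2})^{1/2}F^{-1/2}.
\]
Then $DFD=G$. At each point $x$, these operators leave the span of $\xi(x)$ and $\eta(x)$ invariant. On that span,
\[
\tr(DF)=\tr(D^{-1}G)=\tr\big((F^{1/2}GF^{1/2})^{1/2}\big)\le2(1+\delta),
\]
and this trace tends to $|k|/R$ as $\delta\to0$. Since $(\xi|D\xi)\le R\tr(DF)$ and $(\eta|D^{-1}\eta)\le R\tr(D^{-1}G)$, dominated convergence finishes the proof.
\end{proof}

\section{$C^*$-extreme Points are Extreme}\label{main}

Throughout this section $\mu$ is $C^*$-extreme and $\fA=\fA(\mu)$. We first show that balanced sequences for a real function become pointwise orthogonal to every fixed vector.

\begin{lemma}\label{escape}
Let $\cL\subseteq\K$ be an $\fA$-invariant subspace, let $k$ be real, and let $(\xi_j,\eta_j)\in\cL\times\cL^\perp$ be $k$-balanced. Then $(\zeta|\xi_j)\to0$ and $(\zeta|\eta_j)\to0$ in $L^1$ for every $\zeta\in\K$.
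\end{lemma}

\begin{proof}
In \eqref{bal} we may take $\sigma=\pm1$. For $a\in\fA$ we have $\langle\eta_j,a\xi_j\rangle=0$, and
\[
\langle\eta_j,a^*\xi_j\rangle=\langle\sigma\xi_j,a^*\sigma\eta_j\rangle+o(1)=\langle a\xi_j,\eta_j\rangle+o(1)=o(1).
\]
By density and scaling we may assume $|\zeta|\le1$. Put $T=\sigma\zeta\zeta^*$. If $U\in\M$ is unitary and $UT\in\fA+\fA^*$, then
\[
\limsup_j|\langle\eta_j,T\xi_j\rangle|\le\limsup_j\|\eta_j\|\,\|(U-1)T\xi_j\|\le\|k\|_1^{1/2}\Big(\int|k|\,|(U-1)\zeta|^2\Big)^{1/2}.
\]
By Corollary \ref{density}(1), the right side can be made arbitrarily small. Since $\langle\eta_j,T\xi_j\rangle=\int|(\zeta|\xi_j)|^2+o(1)$, we get $(\zeta|\xi_j)\to0$. The assertion for $\eta_j$ follows from \eqref{bal}.
\end{proof}

The next proposition is the main step. It turns approximate solutions into an exact one by adding nearly orthogonal corrections, a method that goes back to S.~Brown \cite{Br}.

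\begin{proposition}\label{key}
Let $\fB$ be an algebra with $\fA\subseteq\fB\subseteq\M$, let $\xi_0\in\K$, and put $\cL=[\fB\xi_0]$. If the algebra $B=\{f\in L^\infty:f\cL\subseteq\cL\}$ is closed under complex conjugation, then $B=L^\infty$.
\end{proposition}

\begin{proof}
Here $B$ is a von Neumann algebra. Let $\E$ be the conditional expectation onto it. Clearly $\E(\eta|\xi)=0$ for $\xi\in\cL$ and $\eta\in\cL^\perp$. A function $f$ lies in $B$ if and only if $f\xi_0\in\cL$. By the Hahn--Banach theorem, the subspace $\{(\eta|\xi_0):\eta\in\cL^\perp\}$ is therefore dense in $\{k\in L^1:\E k=0\}$. Lemma \ref{balancing} with $n=1$ and a diagonal argument now show that every $k$ with $\E k=0$ has a $k$-balanced sequence in $\cL\times\cL^\perp$.

Suppose that $B\ne L^\infty$, and choose a set $C$ with $\chi_C\notin B$. Put $g=\E\chi_C$ and $s=2\chi_C-1$. The indicator function $e$ of $\{0<g<1\}$ is a non-zero projection in $B$. For $p=(\xi,\eta)\in e\cL\times e\cL^\perp$, put
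\[
I(p)=\im(\eta|\xi),\qquad Q(p)=4s\re(\eta|\xi)-|\xi|^2-|\eta|^2,\qquad d(p)=\|I(p)\|_1+\|Q(p)_-\|_1,
\]
where $Q_-=\max(-Q,0)$. We shall find $p\ne0$ with $d(p)=0$. Two kinds of sequences in $e\cL\times e\cL^\perp$ are available.
\begin{itemize}
\item[(a)] Let $k=ek$ be real with $\E k=0$, and let $(\xi_j,\eta_j)$ be $k$-balanced. Then $p_j=(i\xi_j,\eta_j)$ satisfies $I(p_j)\to k$, $Q(p_j)\to-2|k|$ and $\|p_j\|^2\to2\|k\|_1$.
\item[(b)] Let $0\le u=eu\in L^1$, and put
\[
u'=u+\chi_C\frac{\E(u\chi_{X\setminus C})}{g}+\chi_{X\setminus C}\frac{\E(u\chi_C)}{1-g}.
\]
Then $u'\ge u$, $\|u'\|_1=2\|u\|_1$ and $\E(su')=0$. An $su'$-balanced sequence $p_j$ satisfies $I(p_j)\to0$, $Q(p_j)\to2u'$ and $\|p_j\|^2\to4\|u\|_1$.
\end{itemize}
In both cases Lemma \ref{escape} shows that, for fixed $p$,
\[
I(p+p_j)-I(p)-I(p_j)\to0,\qquad Q(p+p_j)-Q(p)-Q(p_j)\to0\qquad\text{in }L^1.
\]

Let $d(p)>0$. Add to $p$ a late term of (a) with $k=-I(p)$, and then a late term of (b) with $u=|I(p)|+Q(p)_-$. For the resulting pair $p'$, the function $I(p')$ is as close to $0$ as we wish. Likewise $Q(p')$ is as close as we wish to $Q(p)-2|I(p)|+2u'$, which is non-negative. So we can arrange that
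\[
d(p')\le d(p)/4,\qquad\|p'-p\|\le4\,d(p)^{1/2}.
\]
Iterating gives a pair at which $d$ vanishes, within distance $8\,d(p)^{1/2}$ of $p$. If we start from a late term of (b) with $u=e$, this pair $(\xi,\eta)$ is non-zero.

Thus $t=s(\eta|\xi)$ is real and $4t\ge|\xi|^2+|\eta|^2$ almost everywhere. Put
\[
D=1-\frac{\xi\xi^*}{|\xi|^2}+\frac{\eta\eta^*}{t}\quad\text{on }\{t>0\},
\]
and $D=1$ elsewhere. Then $0\le D\le5$ and $D\xi=s\eta$. Also $D$ is invertible in $\M$, since on $\{t>0\}$ its inverse is the bounded field
\[
(1-s\xi\eta^*/t)(1-s\eta\xi^*/t)+\xi\xi^*/t.
\]
Write $D=S^*S$ with $S\in\fA^{-1}$. Then $\xi'=S\xi$ is a non-zero vector in $\cL$, and $s\xi'=S^{*-1}\eta\in\cL^\perp$. So the self-adjoint normal functional $T\mapsto\langle s\xi',T\xi'\rangle$ on $\M$ vanishes on $\fA$. By Corollary \ref{density} it is zero. But its value at $T=s$ is $\|\xi'\|^2$, a contradiction.
\end{proof}

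\begin{theorem}\label{extreme}
Every $C^*$-extreme POVM, on any measurable space and any separable Hilbert space, is an extreme point of the set of POVMs.
\end{theorem}

\begin{proof}
Let $Y\in\M$ be self-adjoint with $PYP=0$, and fix $\xi_0\in\h$. Consider the algebras $\fB$ with $\fA\subseteq\fB\subseteq\M$ such that
\[
\langle b\xi_0,Yb'\xi_0\rangle=0\qquad\text{for all }b,b'\in\fB.
\]
The algebra $\fA$ is one of them. By Zorn's lemma there is a maximal one, $\fB$. Put $\cL=[\fB\xi_0]$, so that the compression of $Y$ to $\cL$ is zero.

Suppose that $f\in L^\infty$ and $f\cL\subseteq\cL$. Since $f$ is central in $\M$,
\[
\langle\bar f^{\,i}b\xi_0,Y\bar f^{\,j}b'\xi_0\rangle=\langle f^jb\xi_0,Yf^ib'\xi_0\rangle=0\qquad(i,j\ge0,\ b,b'\in\fB).
\]
Maximality gives $\bar f\in\fB$, and so $\bar f\cL\subseteq\cL$. By Proposition \ref{key}, $\cL$ is invariant under all of $L^\infty$. Hence $\langle\xi_0,Yf\xi_0\rangle=0$ for all $f\in L^\infty$.

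As $\xi_0$ was arbitrary, polarization gives $PYfP=0$ for all $f$. Since $[L^\infty\h]=\K$, we get $Y=0$. Now apply Theorem \ref{criteria}(1).
\end{proof}

\section{Factorization in Commutative Algebras}\label{commutative}

In this section $L^1(m)$ is separable, so we may take $(X,m)$ to be a standard probability space.

\subsection{Conjugate functions}
We state the following lemma for matrix fields, since Section \ref{finite} needs that generality.

\begin{lemma}\label{conjugate}
Let $\K$ have finite multiplicity, and let $\fA\subseteq\M$ be a weak$^*$ closed algebra with factorization. For each real $f\in L^\infty$ there is a measurable field $h$ of Hermitian matrices such that $e^{t(f+ih)}\in\fA$ for all real $t$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the centre of $\D$, and let $\mathcal U_t$ be the non-empty set of unitaries $U\in\M$ with $Ue^{tf}\in\fA^{-1}$. Then $\mathcal U_s\mathcal U_t=\mathcal U_{s+t}$, $\mathcal U_t^*=\mathcal U_{-t}$, and $\mathcal U_0$ is the unitary group of $\D$. So $\D U=U\D$ is the same for all $U\in\mathcal U_t$. Put $\mathcal I_t=\D U\cap\D'$.

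The $\mathcal I_t$ are weak$^*$ closed, and $\mathcal I_s\mathcal I_t\subseteq\mathcal I_{s+t}$, $\mathcal I_t^*=\mathcal I_{-t}$, $\mathcal I_0=\mathcal Z$. Each $v\in\mathcal I_t$ commutes with $v^*v,vv^*\in\mathcal Z$, and hence is normal. By polar decomposition and exhaustion, $\mathcal I_t=\mathcal Zv_t$ for a partial isometry $v_t$ with $v_t^*v_t=v_tv_t^*=z_t\in\mathcal Z$.

The trace-preserving expectation of $U\in\mathcal U_t$ onto $\D'\cap\M$ is a limit of convex combinations of the elements $dUd^*$, $d\in\mathcal U_0$. So it lies in $\mathcal I_t$. Lemma \ref{continuity} therefore gives $\dist(1,\mathcal I_t)\to0$ in $\|\cdot\|_2$ as $t\to0$. Since $v_{t/n}^n\in\mathcal I_t$, we have $z_t\ge z_{t/n}\to1$. Thus $v_t\in\mathcal U_t$ for all $t$, and $\dist(v_t,\mathcal Z)\to0$ as $t\to0$.

The $v_t$ with $t\in\Q$ commute, because any two are powers of a third up to factors in $\mathcal Z$. Together with $\mathcal Z$ they generate an abelian algebra $L^\infty(\Omega)$. Let $q:\Omega\to\Omega_0$ be the factor map corresponding to $\mathcal Z$. On the relatively independent product $\Omega\times_{\Omega_0}\Omega$, the functions $v_t(y)\overline{v_t(y')}$ form a representation of $\Q$ that is strongly continuous at $0$. By Stone's theorem they equal $e^{it\Theta(y,y')}$ for a real measurable $\Theta$.

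By Fubini's theorem there is a measurable section $\beta$ of $q$ such that these countably many identities hold at $(y,\beta(q(y)))$ for almost every $y$. Put $h(y)=\Theta(y,\beta(q(y)))$. For rational $t$, the unitary $e^{ith}$ differs from $v_t$ by a unitary of $\mathcal Z$. So $e^{t(f+ih)}\in\fA$ for rational $t$, and then for all real $t$ by closedness.
\end{proof}

We also need Maurey's factorization theorem, combined with Grothendieck's theorem on operators from $C(K)$ into Hilbert space.

\begin{theorem}[\cite{Ma}; see also Section 4.1, \cite{Bi}]\label{maurey}
Let $T$ be a linear map from real $L^\infty(m)$ into the real measurable functions on a probability space $\Omega$. Suppose that $T$ is continuous from the norm topology to convergence in measure. Then there are a measurable function $W>0$ on $\Omega$ and a positive linear functional $\nu_0$ on $L^\infty(m)$ such that $\int_\Omega|Tf|^2W\le\nu_0(f^2)$ for all $f$.
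\end{theorem}

\subsection{A converse to Arveson's theorem}
Steps 2 and 3 below adapt the Schmidt vector argument of Adamyan, Arov and Krein \cite{AAK}.

\begin{theorem}\label{converse}
Let $L^1(m)$ be separable. A weak$^*$ closed subalgebra $A\subseteq L^\infty(m)$ has factorization if and only if it is subdiagonal.
\end{theorem}

\begin{proof}
In view of Theorem \ref{arveson}, assume that $A$ has factorization. By Corollary \ref{density}, $A+\bar A$ is weak$^*$ dense. Put $\D=A\cap\bar A$. Let $\E_\rho$ be the conditional expectation onto $\D$ for the measure $\rho\,dm$, and let $\E=\E_1$. We must find an integrable $\rho>0$ with $\E_\rho$ multiplicative on $A$.

Call a real measurable $g$ a \emph{conjugate} of a real $f\in L^\infty$ if $e^{t(f+ig)}\in A$ for all real $t$. Conjugates exist by Lemma \ref{conjugate}, and are unique up to adding a $\D$-measurable function. If $a\in A$, then $-\re a$ is a conjugate of $\im a$.

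\smallskip
\emph{Step 1: an estimate with two weights.} Let $\Omega$ be the relatively independent product of $X$ with itself over $\D$, and let $m_x$ be the conditional measure on the fibre through $x$. Define a linear map by
\[
Tf(x,y)=g(x)-g(y),\qquad g\text{ a conjugate of }f.
\]
Given $\epsilon>0$, Lemma \ref{continuity} gives $\|e^{itTf}-1\|_2\le\epsilon$ for all $|t|\le1$, once $\|f\|_\infty$ is small enough. Averaging the square over $t$ gives $\int_\Omega(1-\sin(Tf)/Tf)\le\epsilon^2/2$. So $T$ is continuous into the topology of convergence in measure. Take $W$ and $\nu_0$ from Theorem \ref{maurey}.

Choose a bounded measurable $w>0$ on $X$ with $m_x\{y:W(x,y)\ge4w(x)\}\ge3/4$. Normalize $g$ to have median $0$ on each fibre. Then $|g(x)-g(y)|\ge|g(x)|$ for a set of $y$ of $m_x$-measure at least $1/2$. Hence
\[
\int g^2w\le\int_\Omega|Tf|^2W\le\nu_0(f^2).
\]

Let $\nu\in L^1$ be the density of the normal part of $\nu_0$. There are sets $B_n\uparrow X$ on which the singular part vanishes. Put $B_0=\emptyset$. Given $f$ and $\epsilon$, pass to a subsequence so that the functions $f_n=f\chi_{B_{n+1}\setminus B_n}$ satisfy $\sum_{n\ge1}\|f_n\|_{L^2(\nu)}<\epsilon$. The normalized conjugates of the $f_n$ sum almost everywhere to a function $g$ with $\|g\|_{L^2(w)}\le\|f\|_{L^2(\nu)}+\epsilon$. As $A$ is weak$^*$ closed, $g$ is a conjugate of $f$. Consequently
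\begin{equation}\label{twoweight}
\dist_{L^2(w)}(\re a,\D)\le\|\im a\|_{L^2(\nu)}\qquad(a\in A).
\end{equation}
Enlarge $\nu$ so that $\nu\ge2w$.

\smallskip
\emph{Step 2: an estimate with one weight.} Put $\nu_1=\nu-w$, and let $E_1$ be the closure of $A$ in $L^2(\nu_1)$. Inequality \eqref{twoweight} extends to $E_1$. Put $\ell(a)=\E(w\re a)$. If $a\in E_1$ and $\ell(a)=0$, then \eqref{twoweight} gives $\int|a|^2w\le2\int(\im a)^2\nu$. Equivalently,
\begin{equation}\label{contract}
\re\int a^2\nu\le\int|a|^2\nu_1 .
\end{equation}
Define a bounded operator $\Gamma$ on $E_1$ by
\[
\int\overline{\Gamma a}\,b\,\nu_1=\int ab\,\nu\qquad(a,b\in E_1).
\]
On the underlying real Hilbert space, $\Gamma$ is self-adjoint and commutes with the real functions in $\D$. Let $E_+$ be its spectral subspace for $(1,\infty)$. By \eqref{contract}, $\ell$ is injective on $E_+$.

Since $\int\nu>\int\nu_1$, there are $\delta>0$ and a non-zero $\xi$ in the spectral subspace for $[1+\delta,\infty)$. For $\xi'\in E_+$ we have $\ell(\xi)\xi'=\ell(\xi')\xi$. To see this, cut down by projections in $\D$ on which $\ell(\xi)$ and $\ell(\xi')$ are bounded, and use injectivity. Let $e\in\D$ be the support of $\ell(\xi)$. Then $\xi=e\xi$, and every element of $eE_+$ is a real $\D$-measurable multiple of $\xi$. In particular $\Gamma\xi=s\xi$, where $s\in\D$ can be taken to satisfy $s\ge1+\delta$.

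Put $\lambda=|\xi|^2\nu_1$ and $r=(1+\delta)^{-1}$. If $a\in A$ is orthogonal to $\D$ in $L^2(\lambda)$, then $b=s^{-1/2}a\xi$ is orthogonal to $E_+$. Therefore
\[
\re\int a^2\lambda=\re\int\overline{\Gamma\xi}\,s^{-1}a^2\xi\,\nu_1=\re\int b^2\nu\le\int|b|^2\nu_1\le r\int|a|^2\lambda .
\]
We now work in $L^2(\lambda)$. Put $E=[A]$ and $E_0=E\ominus[\D]$. Rotation and polarization give
\begin{equation}\label{oneweight}
\Big|\int ab\,\lambda\Big|\le r\|a\|\,\|b\|\qquad(a,b\in E_0).
\end{equation}

\smallskip
\emph{Step 3: a multiplicative expectation.} By \eqref{oneweight}, $E\cap\bar E=[\D]$ and $E+\bar E$ is closed. Being dense, this sum is all of $L^2(\lambda)$. So there is $C$ such that each $\eta\in L^2(\lambda)$ is $a+\bar b$ with $a,b\in E$ and $\|b\|\le C\|\eta\|$.

Let $N=(\bar E)^\perp$, which is $A$-invariant. For $\eta\in E^\perp$ and $\zeta\in N$ we get $\|\eta\|^2=\langle\eta-\zeta,\bar b\rangle$, and so $\|\eta\|\le C\|\eta-\zeta\|$. Thus there is $r'<1$ such that
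\[
|\langle\eta,\zeta\rangle|\le r'\|\eta\|\,\|\zeta\|\qquad(\eta\in E^\perp,\ \zeta\in N).
\]
The same inequality holds for $n$-tuples. Embed $L^2(\lambda)$ in $L^2(m)$ by multiplication by $\lambda^{1/2}$, and apply Lemma \ref{balancing} to $A$. We obtain
\[
\Big|\int Q\lambda\Big|\le r'\int|Q|\lambda
\]
for every finite sum $Q=\sum\bar\eta_i\zeta_i$ with $\eta_i\in E^\perp$ and $\zeta_i\in N$. By the Hahn--Banach theorem there is $\psi$ with $\|1-\psi\|_\infty\le r'$ and $\int\psi Q\lambda=0$ for all such $Q$.

Hence $F=\psi N$ is a closed $A$-invariant subspace of $E$. The compression of $\psi$ to $N$ is invertible, so $L^2(\lambda)$ is the algebraic direct sum of $F$ and $N^\perp=\bar E$. It follows that $E$ is the algebraic direct sum of $F$ and $E\cap\bar E=[\D]$.

Let $\gamma\ne0$ be the projection of $1$ onto $E\ominus F$. Since $F$ reduces $\D$, we have $E\ominus F=[\D\gamma]$. Put $\rho=|\gamma|^2\lambda$. The compression of $a\in A$ to $[\D\gamma]$ is multiplication by $\E_\rho a$. Compression to the difference of two invariant subspaces is multiplicative. So $\E_\rho$ is multiplicative on $A$.

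\smallskip
\emph{Step 4: full support.} Let $B=\{\rho>0\}$, and let $g$ be a conjugate of $f=1-\chi_B$. The function $a=-i\sinh(t(f+ig))\in A$ equals $\sin(tg)$ on $B$. It is real there and $\E_\rho(a^2)=(\E_\rho a)^2$, so it agrees on $B$ with an element of $\D$. Dividing by $t$ and letting $t\to0$, we see that $g$ agrees on $B$ with a $\D$-measurable function. We may therefore assume $g=0$ on $B$. Then $e^{-t(f+ig)}\to\chi_B$ as $t\to\infty$, and so $\chi_B\in\D$.

The same argument applies to $eA$ for every non-zero projection $e\in\D$. By exhaustion we get countably many densities $\rho_i$ of the above kind, whose supports lie in $\D$ and partition $X$. A convex combination of them with positive coefficients, after normalization, is the required $\rho$.
\end{proof}

\section{$C^*$-extreme Points of Finite Multiplicity}\label{finite}

\begin{theorem}\label{classification}
For a POVM $\mu$ of finite multiplicity on a measurable space $X$, the following are equivalent:
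\begin{enumerate}
\item $\mu$ is $C^*$-extreme.
\item $A(\mu)$ has factorization in $L^\infty$.
\item $A(\mu)$ is subdiagonal.
\item There are a probability measure $m'$ on $X$, an algebra $A\subseteq L^\infty(m')$ subdiagonal with respect to $m'$, and an $A$-invariant subspace $\h'$ of some $L^2(m';\C^n)$, such that $\mu$ is unitarily equivalent to $B\mapsto P_{\h'}\chi_B|_{\h'}$.
\end{enumerate}
\end{theorem}

We first note that each of (1) and (2) makes $L^1(m)$ separable. Let $f\in L^\infty$ be real with $PfP=0$, and let $\xi\in\h$. The self-adjoint functional $T\mapsto\langle f\xi,T\xi\rangle$ vanishes on $\fA(\mu)$. Apply Corollary \ref{density} in $\M$ in case (1), and in $L^\infty$ in case (2). Taking $T=f$ gives $f\xi=0$, so $f=0$. Thus the functions $(\xi|\xi')$ with $\xi,\xi'\in\h$ span a dense subspace of $L^1(m)$.

Now (2)$\implies$(3) is Theorem \ref{converse}, and (3)$\implies$(4) follows by changing $m$ to an equivalent measure. We prove the two remaining implications in turn.

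\subsection{Necessity}
Write $\mathcal W(T)$ for the numerical range of a matrix $T$. It is compact and convex.

\begin{lemma}\label{range}
Let $\mu$ be $C^*$-extreme with finite multiplicity. For each $a\in\fA(\mu)$ there is $a'\in A(\mu)$ with $a'(x)\in\mathcal W(a(x))$ almost everywhere.
\end{lemma}

\begin{proof}
The functions $g\in L^\infty$ with $g(x)\in\mathcal W(a(x))$ almost everywhere form a non-empty weak$^*$ compact convex set $G$. Suppose that $G$ does not meet $A(\mu)$. The preannihilator of $A(\mu)$ is the closed span of the functions $(\eta|\xi)$ with $\xi\in\h$ and $\eta\in\h^\perp$. So by separation there is $k=(\eta|\xi)$, with $\xi\in\h^n$ and $\eta\in(\h^\perp)^n$, such that $\re\int kg\ge1$ for all $g\in G$.

Lemma \ref{balancing} gives a $k$-balanced sequence $(\xi_j,\eta_j)$ in $\h^n\times(\h^\perp)^n$. Write $(\xi_j|a\xi_j)=g_j|\xi_j|^2$ with $g_j\in G$. By \eqref{bal},
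\[
0=\langle\eta_j,a\xi_j\rangle=\int\sigma g_j|\xi_j|^2+o(1)=\int kg_j+o(1),
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of (1)$\implies$(2)]
Let $f\in L^\infty$ be real, and take $h$ from Lemma \ref{conjugate} for $\fA(\mu)$. For $t=1/j$, apply Lemma \ref{range} to
\[
\frac{\sinh t(f+ih)}{t}=\frac{\sinh tf}{t}\cos th+i\cosh(tf)\,\frac{\sin th}{t}.
\]
We get $a_j\in A(\mu)$ such that $\re a_j\to f$ boundedly almost everywhere and $|\im a_j(x)|\le C\|h(x)\|$. The functions $\im a_j$ are bounded in $L^2\big((1+\|h(\cdot)\|)^{-2}\big)$. After passing to convex combinations of tails, we may assume that they converge almost everywhere to some $g$. Then $e^{\pm a_j}\to e^{\pm(f+ig)}$ boundedly. So $e^{f+ig}\in A(\mu)^{-1}$, and this function has modulus $e^f$.
\end{proof}

\subsection{Sufficiency}
We need a standard property of outer functions.

\begin{lemma}\label{outer}
Let $A\subseteq L^\infty(m)$ be subdiagonal with respect to $m$. If $0\le g_j\to0$ in $L^1$, there are $b_j\in A$ with $|b_j|\le e^{-g_j}$ and $b_j\to1$ in measure.
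\end{lemma}

\begin{proof}
Since $\|1-b\|_2^2\le2-2\re\int b$ for $|b|\le1$, it suffices to find, for $0\le g\in L^1$, some $b\in A$ with $|b|\le e^{-g}$ and $\int b\ge e^{-\int g}$. By truncation and weak$^*$ compactness we may assume that $g$ is bounded. Let $\E$ be the multiplicative expectation. Choose $c_n\in A^{-1}$ with $|c_n|=e^{-g/n}$ and $\E c_n>0$. Then $\E c_n=1/\E(c_n^{-1})\ge1/\E e^{g/n}$. By Jensen's inequality,
\[
\int c_n^n=\int(\E c_n)^n\ge\Big(\int e^{g/n}\Big)^{-n}\longrightarrow e^{-\int g}.
\]
Let $b$ be a weak$^*$ cluster point of the $c_n^n$.
\end{proof}

\begin{proof}[Proof of (4)$\implies$(1)]
Write $m$ and $\h$ for $m'$ and $\h'$. The minimal dilation acts on $\K=[L^\infty\h]$. Its commutant $\M$ carries the faithful normal finite trace $\tau(a)=\int\tr a(x)$. Put $\fA=\fA(\mu)$ and $\D=\fA\cap\fA^*$. We first show that $\fA$ is subdiagonal.

Lemma \ref{outer} with $g_j=\log^+(|\xi|/j)$ shows that the vectors with bounded $|\xi|$ are dense in $\h$. Using $\bar b_j$ in place of $b_j$, the same holds in $\K\ominus\h$. Let $\fJ$ be the span of the fields $\xi\eta^*$ with bounded $\xi\in\h$ and bounded $\eta\in\K\ominus\h$. Then $\fJ$ is an $\fA$-bimodule, and
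\[
\fA=\{a\in\M:\tau(a\fJ)=0\}.
\]
For bounded $\xi'\in\h$, the function $(\eta|\xi')$ is bounded and annihilates $A$, so it lies in $A$ by Theorem \ref{arveson}. Hence $\xi\eta^*\xi'\in\h$, which shows that $\fJ\subseteq\fA$.

We claim that every self-adjoint $h\in L^1(\M,\tau)$ with $\tau(h\fJ)=0$ is affiliated with $\D$. By Lemma \ref{outer} there are contractions $b_j\in A$, tending to $1$ in measure, such that each $b_jh$ is bounded. Since $\tau(b_jh\fJ)=0$, we have $b_jh\in\fA$. Fix a real $t$ and put $g_j(x)=|t|\,|\im b_j(x)|\,\|h(x)\|$. Then $\|e^{itb_j(x)h(x)}\|\le e^{g_j(x)}$, and $g_j\to0$ in $L^1$ by dominated convergence. Take $c_j\in A$ with $|c_j|\le e^{-g_j}$ and $c_j\to1$ in measure. The contractions $c_je^{itb_jh}\in\fA$ converge in measure to $e^{ith}$. So $e^{ith}\in\fA$ for all real $t$, which proves the claim.

By the claim, a self-adjoint $h\in L^1(\M,\tau)$ annihilating $\fA$ is affiliated with $\D$. As it also annihilates $\D$, it is zero. So $\fA+\fA^*$ is weak$^*$ dense. The claim also gives the orthogonal decomposition
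\[
L^2(\M,\tau)=[\fJ]\oplus[\D]\oplus[\fJ^*].
\]
Since $\fA\perp\fJ^*$, the $\tau$-preserving expectation $\mathcal E$ onto $\D$ satisfies $a-\mathcal Ea\in[\fJ]$ for $a\in\fA$. As $[\fJ]\fA\subseteq[\fJ]$, the map $\mathcal E$ is multiplicative on $\fA$. Thus $\fA$ is subdiagonal, and it has factorization by Theorem \ref{arveson}.

By Theorem \ref{criteria}(2), it remains to show that a positive $D\in\M$ with $PD|_\h\ge2\epsilon>0$ is invertible. Let $q$ be the spectral projection of $D$ for $[0,\epsilon]$. There is $C$ with $\|\xi\|\le C\|(1-q)\xi\|$ for all $\xi\in\h$. For $\delta>0$, factorization gives a unitary $U_\delta\in\M$ with $S_\delta=(q+\delta(1-q))U_\delta\in\fA^{-1}$. For $\xi\in\h$,
\[
\|qU_\delta\xi\|\le\|S_\delta\xi\|\le C\|(1-q)S_\delta\xi\|\le C\delta\|\xi\|.
\]
So $U_\delta^*qU_\delta\to0$ strongly on $\h$ as $\delta\to0$, and hence on $\K$. These projections all have trace $\tau(q)$. Therefore $q=0$.
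\end{proof}

Finite multiplicity cannot be dropped from Theorem \ref{classification}.

\begin{example}\label{infinite}
Let $X$ be the compact dual of the discrete group $\Q$, with Haar measure $m$ and characters $e_r$. Put $H^2=[e_r:r\ge0]$, and let $\mu_0$ be the compression of multiplication to $H^2$. Then $A(\mu_0)=H^2\cap L^\infty$ is a weak$^*$ Dirichlet algebra. By Theorem \ref{classification}, every finite direct sum of copies of $\mu_0$ is $C^*$-extreme. The infinite direct sum $\mu$, acting on $H^2\otimes\ell^2(\Q)$, has the same algebra $A(\mu)$. We show that it is not $C^*$-extreme.

Suppose that it were. Let $u(x)$ be the diagonal unitary on $\ell^2(\Q)$ with entries $e_r(x)$. Let $D_0$ be any positive invertible operator on $\ell^2(\Q)$, and put $D(x)=u(x)D_0u(x)^*$. Integration is multiplicative on $\fA(\mu)$, and $\fA(\mu)\cap\fA(\mu)^*$ consists of the constant fields. So there is exactly one $S\in\fA(\mu)^{-1}$ with $S^*S=D$ and $\int S\ge0$.

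For each $y\in X$, the field $x\mapsto u(y)^*S(x+y)u(y)$ has the same properties, and so equals $S$. Comparing matrix entries gives $S(x)=u(x)S_0u(x)^*$ for a constant $S_0$. Then $S_0^*S_0=D_0$, and both $S_0$ and $S_0^{-1}$ are triangular for the order of $\Q$. Hence the algebra of an uncountable complete nest has factorization. This contradicts Larson's theorem (Theorem 4.7, \cite{La}) that only countable complete nests on a separable space have this property.
\end{example}

\section{Applications to Completely Positive Maps}\label{cp}

Let $X$ be a compact Hausdorff space. UCP maps $C(X)\to\bh$ correspond to regular POVMs on $X$. This correspondence preserves extremity and $C^*$-extremity, and it matches $*$-homomorphisms with spectral measures (Theorems 7.2 and 7.5, \cite{BBK}). So Theorem \ref{extreme} takes the following form.

\begin{theorem}\label{cpextreme}
Let $\mathcal A$ be a commutative unital $C^*$-algebra and $\h$ a separable Hilbert space. Every $C^*$-extreme UCP map $\mathcal A\to\bh$ is extreme.
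\end{theorem}

Recall that $X$ is \emph{scattered} if every non-empty closed subset has an isolated point. By \cite{PS}, every finite regular Borel measure on a scattered compact space is concentrated on a countable set, while every other compact Hausdorff space maps continuously onto $[0,1]$.

\begin{theorem}\label{scattered}
Let $X$ be a compact Hausdorff space and $\h$ an infinite dimensional separable Hilbert space. All $C^*$-extreme UCP maps $C(X)\to\bh$ are $*$-homomorphisms if and only if $X$ is scattered.
\end{theorem}

\begin{proof}
If $X$ is scattered, every regular POVM on $X$ is atomic. Atomic $C^*$-extreme POVMs are spectral (Theorem 3.11, \cite{BBK}).

Otherwise there is a continuous surjection $p:X\to\T$. The regular probability measures on $X$ whose image under $p$ is normalized Lebesgue measure form a non-empty weak$^*$ compact convex set. Let $m$ be an extreme point of this set. We argue as in Douglas \cite{Do}. If a real $g\in L^\infty(m)$ annihilates $C(\T)\circ p$, then the measures $(1\pm\epsilon g)m$ belong to the set for small $\epsilon$, and so $g=0$. Thus $f\mapsto f\circ p$ maps $L^1(\T)$ isometrically onto $L^1(m)$.

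It follows that $H^\infty\circ p$ is subdiagonal in $L^\infty(m)$. By Theorem \ref{classification}, the compression of multiplication to $H^2\circ p\cong\h$ is a $C^*$-extreme POVM. It is regular because $m$ is regular. It is not spectral because $H^2\circ p$ is not invariant under $\bar p$.
\end{proof}

An enumeration of the rationals in $[0,1]$ extends to a continuous map of $\beta\mathbb N$ onto $[0,1]$. So the second half of the proof applies to $\beta\mathbb N$, and Question 8.1 of \cite{BBK} is answered.

\begin{corollary}
If $\h$ is infinite dimensional and separable, there is a $C^*$-extreme UCP map $\ell^\infty\to\bh$ that is not a $*$-homomorphism.
\end{corollary}

\section{Conclusion}

The starting point of all our structural results is that factorization along a separable invariant subspace is automatically continuous (Lemma \ref{continuity}). For POVMs on separable Hilbert spaces we have obtained the following.
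\begin{itemize}
\item $C^*$-extreme points are extreme (Theorems \ref{extreme} and \ref{cpextreme}).
\item In finite multiplicity, the $C^*$-extreme points are exactly the compressions to invariant subspaces of subdiagonal algebras (Theorem \ref{classification}).
\item In infinite dimensions, the scattered spaces are exactly the compact spaces on which all regular $C^*$-extreme POVMs are spectral (Theorem \ref{scattered}).
\end{itemize}

The proof of Theorem \ref{extreme} uses the commutativity of $L^\infty$ in an essential way, and we have not extended it to general $C^*$-algebras. Nor have we classified the $C^*$-extreme POVMs of infinite multiplicity. Example \ref{infinite} shows that no condition on $A(\mu)$ alone can do this, but a necessary condition may survive.

\begin{question}
Is $A(\mu)+\overline{A(\mu)}$ weak$^*$ dense in $L^\infty$ for every $C^*$-extreme POVM $\mu$?
\end{question}

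\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamyan, D.~Z. Arov and M.~G. Krein, \emph{Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem}, Mat. Sb. 86 (1971), 34--75.

\bibitem{Ar} W.~B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. 89 (1967), 578--642.

\bibitem{BBK} T. Banerjee, B.~V.~R. Bhat and M. Kumar, \emph{$C^*$-extreme points of positive operator valued measures and unital completely positive maps}, Comm. Math. Phys. 388 (2021), 1235--1280. Numbering as in arXiv:2006.07076.

\bibitem{BK1} B.~V.~R. Bhat and M. Kumar, \emph{$C^*$-extreme maps and nests}, J. Funct. Anal. 282 (2022); arXiv:2103.09600.

\bibitem{BK2} B.~V.~R. Bhat and M. Kumar, \emph{Lattices of logmodular algebras}, Publ. Res. Inst. Math. Sci. 60 (2024), 507--537.

\bibitem{Bi} K. Bichteler, \emph{Stochastic Integration with Jumps}, Cambridge University Press, 2002.

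\bibitem{BL} D.~P. Blecher and L.~E. Labuschagne, \emph{Characterizations of noncommutative $H^\infty$}, Integral Equations Operator Theory 56 (2006), 301--321.

\bibitem{Br} S.~W. Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory 1 (1978), 310--333.

\bibitem{Do} R.~G. Douglas, \emph{On extremal measures and subspace density}, Michigan Math. J. 11 (1964), 243--246.

\bibitem{Ex} R. Exel, \emph{Maximal subdiagonal algebras}, Amer. J. Math. 110 (1988), 775--782.

\bibitem{FM} D.~R. Farenick and P.~B. Morenz, \emph{$C^*$-extreme points in the generalized state spaces of a $C^*$-algebra}, Trans. Amer. Math. Soc. 349 (1997), 1725--1748.

\bibitem{FZ} D.~R. Farenick and H. Zhou, \emph{The structure of $C^*$-extreme points in spaces of completely positive linear maps on $C^*$-algebras}, Proc. Amer. Math. Soc. 126 (1998), 1467--1477.

\bibitem{Fo} M.~K. Fort, \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen 2 (1951), 100--102.

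\bibitem{GMR} D. Giannakis, M. Montgomery and T. Russell, \emph{$C^*$-extreme maps and $*$-homomorphisms from $C(X)$ to finite von Neumann algebras}, arXiv:2609.22685.

\bibitem{Gr} M.~C. Gregg, \emph{On $C^*$-extreme maps and $*$-homomorphisms of a commutative $C^*$-algebra}, Integral Equations Operator Theory 63 (2009), 337--349.

\bibitem{HR} K. Hoffman and H. Rossi, \emph{Function theory and multiplicative linear functionals}, Trans. Amer. Math. Soc. 116 (1965), 536--543.

\bibitem{JJ} F. Jia and G. Ji, \emph{Partial factorization and reflexivity of operator algebras}, arXiv:2609.27479.

\bibitem{La} D.~R. Larson, \emph{Nest algebras and similarity transformations}, Ann. of Math. 121 (1985), 409--427.

\bibitem{LP} R.~I. Loebl and V.~I. Paulsen, \emph{Some remarks on $C^*$-convexity}, Linear Algebra Appl. 35 (1981), 63--78.

\bibitem{Ma} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11, 1974.

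\bibitem{PS} A. Pe{\l}czy\'nski and Z. Semadeni, \emph{Spaces of continuous functions (III)}, Studia Math. 18 (1959), 211--222.

\bibitem{Sa} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. 127 (1967), 179--203.

\bibitem{SW} T.~P. Srinivasan and J.-K. Wang, \emph{Weak$^*$-Dirichlet algebras}, in: Function Algebras, Scott-Foresman, 1966, 216--249.

\end{thebibliography}

\end{document}
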